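\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\def\norm#1{\|#1\|}
\def\jb#1{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Benjamin Equation in $H^{-1}$]{The Benjamin Equation in $H^{-1}$: Global Solutions and Sharp Generic Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Benjamin equation has a global solution, continuous in time, for every real datum in $H^{-1}(\R)$, and that it is globally well-posed on a residual invariant subset of $H^{-1}(\R)$. The exponent is sharp: at every smooth datum the solution map is Lipschitz in $H^{-1}$, but discontinuous in $H^s$ for each $s<-1$.
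\end{abstract}
\maketitle

\section{Introduction}

Starting from the work of Chen, Guo and Xiao \cite{CGX}, we look for the lowest Sobolev regularity at which one can solve the Benjamin equation
\[
\partial_tU-\gamma\partial_xU+\alpha\cH\partial_x^2U+\beta\partial_x^3U+\partial_x(U^2)=0,\qquad (x,t)\in\R\times\R .
\]
Here $U$ is real, $\alpha\beta\neq0$, and $\cH$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The equation was introduced in \cite{B} as a model for long interfacial waves under surface tension; see \cite{KLPS} for a survey. With $q(x,t)=-(3\beta)^{-1}U(x-\gamma t/\beta,t/\beta)$ and $a=-\alpha/\beta$, the initial value problem becomes
\begin{equation}\label{Ben}
\cL q=3(q^2)',\quad q(0)=q_0,\qquad \cL=\partial_t-ip(D),\quad p(\xi)=\xi^3+a\xi|\xi|,
\end{equation}
where $D=-i\partial_x$ and a prime denotes $\partial_x$. Data in $H^\infty=\bigcap_kH^k(\R)$ have unique global $H^\infty$ solutions $S(t)q_0$; see \cite{L,CGX}. We call these data and solutions \emph{smooth}. After the contributions of Linares \cite{L}, Kozono--Ogawa--Tanisaka \cite{KOT} and Li--Wu \cite{LW}, the following was reached in \cite{CX,CGX}.

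\begin{theorem}\label{old}
The problem \eqref{Ben} is globally well-posed in $H^s(\R)$ for $s\ge-3/4$. For $s<-3/4$ its solution map is not $C^3$ at the origin.
\end{theorem}

The second assertion rules out Picard iteration, but it does not say where solvability ends. For the KdV equation, which is the case $a=0$, the true threshold is $s=-1$. Buckmaster--Koch \cite{BK} constructed global weak solutions in $H^{-1}$, Killip--Vi\c{s}an \cite{KV} proved well-posedness there, and Molinet \cite{Mo} proved ill-posedness below. The bounds in \cite{BK,KV,KVZ} come from the exact Miura map or from complete integrability, and neither is known for $a\ne0$. Without these tools, Liu \cite{Liu} obtained local a priori bounds for KdV when $s\ge-4/5$. We know of no published result which solves \eqref{Ben} with $a\neq0$ for general $H^s$ data with $s<-3/4$.

Our first aim is to show that $-1$ is the threshold for stability of the Benjamin flow. Call $q_0\in H^{-1}$ \emph{regular} if, whenever smooth data converge to $q_0$ in $H^{-1}$, their solutions converge in $C([-T,T];H^{-1})$ for every $T$. The limit is then independent of the approximation, and we denote it again by $S(t)q_0$. A set is \emph{residual} if it contains a dense $G_\delta$.

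\begin{theorem}\label{thmA}
Let $r$ be a smooth solution of \eqref{Ben} and let $T>0$.

{\rm(i)} There are $\rho>0$ and $L\ge1$ such that, if $q$ is a smooth solution, $|t_0|\le T$ and $\norm{q(t_0)-r(t_0)}_{H^{-1}}\le\rho$, then
\[
\sup_{|t|\le T}\norm{q(t)-r(t)}_{H^{-1}}\le L\norm{q(t_0)-r(t_0)}_{H^{-1}} .
\]

{\rm(ii)} There is a residual set $\cG\subset H^{-1}$ of regular data, containing $H^\infty$, on which the maps $S(t)$, $t\in\R$, act as a group. For every $T$, the map $q_0\mapsto S(\cdot)q_0$ is continuous from $\cG$ into $C([-T,T];H^{-1})$.

{\rm(iii)} There are smooth solutions $q_n$ such that $q_n(0)\to r(0)$ in $H^s$ for all $s<-1$, while $q_n\not\to r$ in the sense of distributions on $\R\times(0,T)$.
\end{theorem}

Our second and main aim is to solve \eqref{Ben} globally for \emph{all} data in $H^{-1}$, of any size.

\begin{theorem}\label{thmB}
Let $-1\le s<-3/4$.

{\rm(i)} If a set $\mathcal Q$ of smooth data is precompact in $H^s$ and $T>0$, then $\{S(t)q_0:q_0\in\mathcal Q,\ |t|\le T\}$ is bounded in $H^s$, and its part at frequencies $|\xi|>K$ tends to zero in $H^s$ uniformly as $K\to\infty$. If $s>-1$, then moreover
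\[
\norm{S(t)q_0}_{H^s}\le C(a,s,\norm{q_0}_{H^s})\,(1+|t|)^{\frac{|s|}{4(1+s)}} .
\]

{\rm(ii)} For every $q_0\in H^s$ there is $q\in C(\R;H^s)\cap L^2_{loc}(\R^2)$ with $q(0)=q_0$ which solves \eqref{Ben} in the sense of distributions. It is a weak limit of smooth solutions, and equals $S(t)q_0$ when $q_0$ is regular.

{\rm(iii)} The set $\cG\cap H^s$ is invariant and residual in $H^s$. The solution map is continuous from it, with the $H^s$ topology, into $C([-T,T];H^s)$ for every $T$.
\end{theorem}

We do not prove that every datum is regular. Thus uniqueness is obtained for generic data, as uniqueness of the limit of smooth solutions, and well-posedness on the whole of $H^{-1}$ is left open. Also, when $s=-1$ the bound in Theorem \ref{thmB}\,(i) depends on the frequency tail of the data and not only on their norm.

The proofs rest on a deformation of the Gardner--Miura map \cite{MGK}, in which the square is replaced by a bilinear operator fitted to the Benjamin resonance function. It yields an exact equation whose $L^2$ norm is almost conserved. A related resonance-adapted transform is used by Chapouto--Correia--Ramos \cite{CCR} for a contraction argument in Fourier--Lebesgue spaces. The structure of an integrable equation was used to bound solutions of a perturbed one in \cite{CFLOP}, where the perturbation has order zero; ours has order two. We also use frequency-dependent time intervals \cite{KT,IKT,CHT}, modulation bounds in the spirit of \cite{MV}, the I-method \cite{CKSTT,CGX} and local smoothing \cite{Ka}. The mechanism behind Theorem \ref{thmA}\,(iii) is that of \cite{Mo}, and the category argument for (ii) goes back to Orlicz \cite{Or} for ordinary differential equations.

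Sections 2--3 prove Theorem \ref{thmA}, and Sections 4--5 prove Theorem \ref{thmB}. We first fix some notation. The $L^2(\R)$ norm is $\norm{\cdot}$, and $\jb\xi=(1+\xi^2)^{1/2}$. The letters $K,M$ run over $1,2,4,\dots$. We write $u_K=P_Ku$ for the Littlewood--Paley pieces, whose smooth even symbols $\eta_K$ are supported in $K/2\le|\xi|\le2K$ (in $|\xi|\le2$ if $K=1$).

The multilinear operator with symbol $m$ is $T_m$, normalized so that $T_1$ is the product. For $m$ defined on $\Gamma_n=\{\xi_1+\dots+\xi_n=0\}$, we write $\Lambda_n(m;u_1,\dots,u_n)$ for the corresponding form, normalized so that $m=1$ gives $\int u_1\cdots u_n$. It is shortened to $\Lambda_n(m)$ when all $u_j=u$, and $[m]_{sym}$ is the symmetrization of $m$. On $\Gamma_n$ we set
\[
\mu=\max_j|\xi_j|,\quad \Omega_n=\sum_jp(\xi_j),\quad \Pi_3=\xi_1\xi_2\xi_3,\quad\Pi_4=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4),
\]
so that $\sum\xi_j^3=3\Pi_n$. For a bilinear symbol, $\mu=\max(|\xi_1|,|\xi_2|,|\xi_1+\xi_2|)$.

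Finally, \eqref{Ben} is invariant under $(x,t)\mapsto(-x,-t)$, and
\begin{equation}\label{scale}
q_\lambda(x,t)=\lambda^2q(\lambda x,\lambda^3t)
\end{equation}
solves \eqref{Ben} with $\lambda a$ in place of $a$.

\section{Dyadic Estimates and the Miura Transform}

In this section $|a|\le\delta_0$, where $\delta_0$ is a small absolute constant. Implicit constants do not depend on $a$, nor on the parameter $N\ge1$ introduced below.

\begin{lemma}[resonance functions]\label{res}
{\rm(i)} On $\Gamma_3$ one has $\sum\xi_j|\xi_j|=2\Pi_3/\mu$, and so $\Omega_3=(3+2a/\mu)\Pi_3$.

{\rm(ii)} Let $m$ be continuous on $\Gamma_4$, zero where $\Pi_4=0$, and $C^2$ off the planes $\xi_j=0$ and $\xi_i+\xi_j=0$. Suppose that $|\nabla m|\le A\jb\mu$ off these planes, and also $|\nabla^2m|\le A$ where $\min|\xi_j|\ge\mu/10$. Then $|m|\lesssim A$ for $\mu\le1$, and $|m|\lesssim A|\Pi_4|/\mu$ for $\mu\ge1$.

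{\rm(iii)} A symmetric odd function on $\Gamma_4$ is zero where $\Pi_4=0$.

{\rm(iv)} If $n=3,4$ and $\mu\ge1$, then $|\Omega_n|\sim|\Pi_n|$.
\end{lemma}

\begin{proof}
For (i), it suffices to compute the case $\xi_1,\xi_2>0$. For (ii), the bound for $\mu\le1$ follows from $m(0)=0$. For $\mu\ge1$, use the coordinates $\zeta_j=\xi_1+\xi_{j+1}$. We may suppose $|\zeta_1|\le|\zeta_2|\le|\zeta_3|\sim\mu$. If $|\zeta_2|\ge|\zeta_3|/10$, integrating from $\zeta_1=0$ gives $|m|\lesssim A\mu|\zeta_1|$. Otherwise all $|\xi_j|$ lie between $0.4|\zeta_3|$ and $0.6|\zeta_3|$ on the rectangle with corners $(0,0)$ and $(\zeta_1,\zeta_2)$. Integrating the mixed derivative over it gives $|m|\lesssim A|\zeta_1\zeta_2|$.

Part (iii) holds because $(-\xi,\xi,-\eta,\eta)$ is a permutation of $(\xi,-\xi,\eta,-\eta)$. Part (iv) follows from (i), and from (ii)--(iii) applied to $\sum\xi_j|\xi_j|$.
\end{proof}

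\begin{lemma}[estimates for free waves]\label{free}
Let $W(t)=e^{itp(D)}$.

{\rm(i)} If $\widehat\phi$ is supported in $\operatorname{supp}\eta_K$, $|I|\le1$ and $(\nu,\theta)$ is $(4,\infty)$ or $(6,6)$, then $\norm{W(t)\phi}_{L^\nu_t(I)L^\theta_x}\lesssim K^{-1/\nu}\norm\phi$.

{\rm(ii)} Let $|m|\le1$ be supported where $\max(|\xi_1|,|\xi_2|)\ge M$ and $\big||\xi_1|-|\xi_2|\big|\ge H>0$. Then
\[
\norm{T_m(W(t)\phi_1,W(t)\phi_2)}_{L^2(\R^2)}\lesssim(MH)^{-1/2}\norm{\phi_1}\norm{\phi_2}.
\]
\end{lemma}

\begin{proof}
Part (i) is Bernstein's inequality for $K=1$. For $K\ge2$ it is the usual Strichartz estimate \cite{KPV}, since $|p''|\sim K$ on the support. For (ii), the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,p(\xi_1)+p(\xi_2))$ has bounded multiplicity on the support of $m$. Its Jacobian there is $\big||\xi_1|-|\xi_2|\big|(3|\xi_1|+3|\xi_2|+2a)\gtrsim MH$, so Plancherel's theorem applies.
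\end{proof}

For a function $u$ on $\R\times[0,T_0]$ with $T_0\le1$, define
\[
d_K=\norm{u_K}_{L^\infty_tL^2_x}+\sup_{|I|\le1/K}K^{-1/2}\norm{\cL u_K}_{L^2(\R\times I)},\qquad \norm u_X^2=\sum_Kd_K^2,
\]
where $I$ runs over subintervals of $[0,T_0]$. Then $\norm{\cL u_K}_{L^2_{x,t}}\lesssim Kd_K$. We also put
\[
e_K=K^{-1/4}\norm u_X+\sum_M\min\Big(\frac KM,\frac MK\Big)^{1/8}d_M,\qquad\text{so that}\quad\sum_Ke_K^2\lesssim\norm u_X^2 .
\]

\begin{lemma}[dyadic products]\label{prod}
Let $n=2,3$ and $|m|\le1$. If $1/K\le\tau\le1$ and $|I|\le\tau$, then
\begin{equation}\label{p1}
\sum_{K_1,\dots,K_n}\norm{P_KT_m(u_{K_1},\dots,u_{K_n})}_{L^2(\R\times I)}\lesssim\tau^{1/2}e_K\norm u_X^{n-1}.
\end{equation}
The symbol may depend on $K,K_1,\dots,K_n$. In particular, for a fixed symbol,
\begin{equation}\label{p2}
\norm{T_m(u,\dots,u)}_{L^2_{x,t}}\lesssim\norm u_X^n .
\end{equation}
\end{lemma}

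\begin{proof}
Order the frequencies as $K_1\le\dots\le K_n=M$; only $K\lesssim M$ contributes. We claim that on an interval of length at most $1/M$ the summand is $O(M^{-1/2}\theta\prod d_{K_j})$, where
\[
\theta=\begin{cases}M^{-1/2}&n=2,\ K_1\ll M,\\ K^{-1/2}&n=2,\ K\ll M,\\ 1&n=2,\ K\sim K_1\sim M,\\ (KK_1/M^2)^{1/8}&n=3.\end{cases}
\]
Since $I$ is covered by $O(\tau M)$ such intervals, the claim bounds the summand in \eqref{p1} by $\tau^{1/2}\theta\prod d_{K_j}$. Summing over the $K_j$ then gives \eqref{p1}.

On such an interval, Duhamel's formula writes $u_{K_j}$ as a superposition of waves $1_{t>t'}W(t)\phi$ whose $L^2$ norms add up to at most $d_{K_j}$. Hence it suffices to treat free waves $v_j=W(t)\phi_j$ with $\norm{\phi_j}=1$. Translate the interval so that it contains $0$, and majorize its indicator by a multiple of $e^{-M^2t^2}$. This weight has a positive Fourier transform, so by Plancherel's theorem we may replace the symbol and the $\widehat{\phi_j}$ by nonnegative majorants. We then estimate on each interval of length $1/M$ and sum against the weight.

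Let $n=2$. The first case is Lemma \ref{free}\,(ii) with $H\sim M$. The second is the same estimate with $H\sim K$, or Bernstein's inequality if $K=1$. In the third we use $\norm{v_1}_{L^4_tL^\infty_x}\norm{v_2}_{L^4_tL^2_x}\lesssim M^{-1/2}$.

Let $n=3$. We first show that
\begin{equation}\label{tri}
\norm{v_1v_2v_3}_{L^2_{x,t}}\lesssim M^{-1/2}(K_1/M)^{1/4}.
\end{equation}
If $K_1\sim M$, use the $L^6$ estimate three times. If $K_2\ll M$, use $\norm{v_1}_{L^\infty}\norm{v_2v_3}_{L^2}\lesssim K_1^{1/2}M^{-1}$. If $K_1\ll K_2\sim M$, interpolation between $L^2_tL^2_x$ and $L^\infty_tL^2_x$ gives $\norm{v_1v_3}_{L^4_tL^2_x}\lesssim M^{-1/2}K_1^{1/4}$, while $\norm{v_2}_{L^4_tL^\infty_x}\lesssim M^{-1/4}$. This proves \eqref{tri}, and with it the claim when $K\sim M$.

If $K\ll M$, the smallest of $|\xi_1|,|\xi_2|,|\xi_3|$ is at most $3/4$ of the largest. Apply Lemma \ref{free}\,(ii) to that pair, put the third wave in $L^\infty_tL^2_x$, and use Bernstein's inequality from $L^1_x$ to $L^2_x$. This gives the bound $K^{1/2}M^{-1}$. Its geometric mean with \eqref{tri} finishes the proof.
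\end{proof}

\begin{lemma}[oscillatory forms]\label{osc}
Let $n=3,4$ and $|m|\le1+|\Pi_n|/\jb\mu$, where $m$ may depend on $K_1,\dots,K_n$. Then
\[
\sum_{K_1,\dots,K_n}\sup_{t\le T_0}\Big|\int_0^t\Lambda_n(m;u_{K_1},\dots,u_{K_n})\,dt'\Big|\lesssim\norm u_X^n .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{res}\,(iv), we can write $m=m_0+i\Omega_n\sigma$ with $|m_0|\lesssim1$ and $|\sigma|\lesssim1/\jb\mu$. For $m_0$, put $u_{K_1}$ in $L^2_{x,t}$ and apply \eqref{p1} with $\tau=1$ to the other factors. This gives $\sum_Kd_Ke_K\norm u_X^{n-2}\lesssim\norm u_X^n$. Next,
\[
\Lambda_n(i\Omega_n\sigma;u_{K_1},\dots)=\frac d{dt}\Lambda_n(\sigma;u_{K_1},\dots)-\sum_j\Lambda_n(\sigma;\dots,\cL u_{K_j},\dots).
\]
The last terms are treated like $m_0$, because $K_j|\sigma|\lesssim1$ and $\norm{\cL u_{K_j}}_{L^2_{x,t}}\lesssim K_jd_{K_j}$. With $K_1\le\dots\le K_{n-1}\sim K_n$, the boundary terms are bounded by $K_n^{-1}\prod_{j\le n-2}K_j^{1/2}\prod_jd_{K_j}$, whose sum is $O(\norm u_X^n)$.
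\end{proof}

We now introduce the transform. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $N\ge1$, let $B_1$ and $B_2$ be the bilinear operators with symbols
\[
b_1=-\frac{2a\,\chi(\mu/N)}{3\mu+2a},\qquad b_2=2ia\big(1-\chi(\mu/N)\big)\frac{\xi_1\xi_2(\xi_1+\xi_2)}\mu .
\]
Put $B(f,g)=fg+B_1(f,g)$, and
\[
J=2+N^{-1}\partial_x,\qquad\Phi(u)=Ju+N^{-2}B(u,u).
\]
For $a=0$, $\Phi$ is the Gardner transform. We have $|b_1|\lesssim|a|/\jb\mu$ and $|b_2|\lesssim|a|N^2$. The kernel $1/\max(|\xi_1|,|\xi_2|)$ is bounded on $L^2$ by Hardy's inequality, so
\begin{equation}\label{B1}
\norm{B_1(u,u)}_{L^\infty}\lesssim|a|\norm u^2 .
\end{equation}
The symbol of $J^{-1}$ is $j(\xi)=(2+i\xi/N)^{-1}$, whose $L^2$ norm is $O(N^{1/2})$. Hence, for $|m|\lesssim1$,
\begin{equation}\label{JB}
\norm{J^{-1}T_m(f,g)}\lesssim N^{1/2}\norm f\norm g .
\end{equation}

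By \eqref{JB} and the contraction principle, if $\norm{J^{-1}v}\le\delta_0$, then $\Phi(u)=v$ has a unique solution $u=\Phi^{-1}(v)$ with $\norm u\le2\delta_0$. This solution is analytic in $(a,v)$ and satisfies $\norm u\sim\norm{J^{-1}v}$. Iterating $u=J^{-1}v-N^{-2}J^{-1}B(u,u)$ shows that $u$ is smooth if $v$ is. The derivative $\cA=J+2N^{-2}B(u,\cdot)$ of $\Phi$ at $u$ is invertible, with
\begin{equation}\label{Ainv}
\norm{\cA^{-1}f}\lesssim\norm{J^{-1}f}.
\end{equation}

\begin{lemma}[transformed equation]\label{miura}
Let $q$ and $r$ be smooth solutions of \eqref{Ben}, possibly with $r=0$, and let $u=\Phi^{-1}(q-r)$. Put $Z=2u+N^{-2}B(u,u)$ and $Y=Z+r$. Then
\begin{gather}
\cL u=6(u^2)'+6N^{-2}B(u,u)u'+6ru'+R,\label{ueq}\\
\cA R=N^{-2}B_2(u,u)+12N^{-2}\big[YB_1(u,u')-B_1(u,Yu')\big]+6r'Z .\label{Req}
\end{gather}
\end{lemma}

\begin{proof}
Write $\xi=\xi_1+\xi_2$. Lemma \ref{res}\,(i) gives
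\[
i\big(p(\xi_1)+p(\xi_2)-p(\xi)\big)(1+b_1)=-3i\xi\xi_1\xi_2-b_2 .
\]
Therefore $\cL B(u,u)=2B(u,\cL u)+3((u')^2)'-B_2(u,u)$. The function $v=q-r$ equals $N^{-1}u'+Z$ and solves $\cL v=3(v^2)'+6(rv)'$. When we substitute, the terms $3N^{-2}((u')^2)'$ cancel, and we are left with
\[
\cA\cL u=N^{-2}B_2(u,u)+6N^{-1}(Yu')'+6YZ'+6r'Z .
\]
Now use $Z'=2u'+2N^{-2}B(u,u')$, and subtract
\[
\cA(6Yu')=6N^{-1}(Yu')'+12Yu'+12N^{-2}B(u,Yu').
\]
Thus $R=\cL u-6Yu'$ satisfies \eqref{Req} with $B$ in place of $B_1$. The pointwise products inside the bracket cancel.
\end{proof}

We will repeatedly use the fact that
\begin{equation}\label{cubic}
B(u,u)u'=\jb D\,T_m(u,u,u)\qquad\text{for some }|m|\lesssim1 .
\end{equation}
Indeed, $u^2u'=(u^3)'/3$, and $|b_1(\xi_1,\xi_2)\xi_3|\lesssim1+|\xi_1+\xi_2+\xi_3|$. Split $R=R_2+R_3+R_4$, where
\begin{align*}
R_2&=N^{-2}J^{-1}B_2(u,u),\\
R_3&=N^{-2}J^{-1}\big[24uB_1(u,u')-12B_1(u,(u^2)')-2B(u,R_2)\big].
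\end{align*}

\begin{lemma}[remainder estimates]\label{rem}
In the setting of Lemma \ref{miura}, suppose $\norm u_X\le1$. Then
\begin{gather*}
\norm{R_2}_{L^2_{x,t}}\lesssim|a|\norm u_X^2,\qquad\norm{R_3}_{L^2_{x,t}}\lesssim|a|N^{-2}\norm u_X^3,\\
\norm{R_4}_{L^2_{x,t}}\lesssim|a|N^{-7/2}\norm u_X^4+\norm r_{L^\infty_tH^2}\norm u_X .
\end{gather*}
If $r=0$, then also
\[
\int_0^{T_0}\Big|\int uR_4\,dx\Big|\,dt\lesssim|a|N^{-4}\norm u_X^5 .
\]
\end{lemma}

\begin{proof}
The symbols of $R_2$ and $R_3$ are $O(|a|)$ and $O(|a|N^{-2})$, so \eqref{p2} gives the first two bounds. By \eqref{Req}, $\cA R_4=G+G_r$, where
\begin{align*}
G&=12N^{-4}\big[B(u,u)B_1(u,u')-B_1(u,B(u,u)u')\big]-2N^{-2}B(u,R_3),\\
G_r&=6r'Z+12N^{-2}\big[rB_1(u,u')-B_1(u,ru')\big].
\end{align*}
We claim that
\[
G=F_0+\sum_{l=1}^3T_{m_l}(u,F_l),\qquad|m_l|\lesssim1,
\]
where $F_0$ has $L^2_{x,t}$ norm $O(|a|N^{-4}\norm u_X^4)$ and $F_1,F_2,F_3$ have $L^2_{x,t}$ norm $O(|a|N^{-4}\norm u_X^3)$. Up to constants, take
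\begin{gather*}
F_0=N^{-4}B_1(u,u)B_1(u,u'),\qquad F_1=N^{-4}uB_1(u,u'),\\
F_2=aN^{-4}\jb D^{-1}(B(u,u)u'),\qquad F_3=N^{-2}R_3 .
\end{gather*}
The bounds follow from \eqref{p2}, \eqref{B1} and \eqref{cubic}.

By \eqref{JB}, $\norm{J^{-1}G}_{L^2_{x,t}}\lesssim|a|N^{-7/2}\norm u_X^4$. Likewise \eqref{p2}, \eqref{JB} and $\norm{ru'}_{H^{-1}}\lesssim\norm r_{H^2}\norm u$ give $\norm{J^{-1}G_r}_{L^2_{x,t}}\lesssim\norm r_{L^\infty_tH^2}\norm u_X$. Now \eqref{Ainv} bounds $R_4$.

If $r=0$, then $R_4=J^{-1}G-2N^{-2}J^{-1}B(u,R_4)$. By \eqref{JB}, the last term has $L^2_{x,t}$ norm $O(|a|N^{-5}\norm u_X^5)$. The contribution of $F_0$ is bounded by Cauchy--Schwarz. Finally,
\[
\int u\,J^{-1}T_{m_l}(u,F_l)\,dx=\int T_{\tilde m_l}(u,u)F_l\,dx
\]
with $|\tilde m_l|\lesssim1$, and \eqref{p2} applies.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The proof needs an estimate on unit time intervals and a description of weak limits.

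\begin{proposition}[local estimate]\label{local}
There is an absolute constant $0<\delta\ll\delta_0$ with the following property. Let $N\ge1$ and $|a|\le\delta$, and let $q,r$ be smooth solutions with
\[
\norm r_{L^\infty([0,1];H^2)}\le\delta,\qquad\norm{J^{-1}(q-r)(0)}\le\delta .
\]
Then $u=\Phi^{-1}(q-r)$ is defined on $[0,1]$, and $\norm u_X\lesssim\norm{u(0)}$.
\end{proposition}

\begin{proof}
The norm $\norm u_X$ on $[0,T_0]$ is continuous in $T_0$, and is $O(\norm{u(0)})$ as $T_0\to0$. By a continuity argument it is enough to prove that, as long as $u$ is defined and $\norm u_X\le1$,
\begin{equation}\label{boot}
\norm u_X^2\lesssim\norm{u(0)}^2+(\norm u_X+\delta)\norm u_X^2 .
\end{equation}

Consider first the part of $d_K$ which involves $\cL u_K$. Let $|I|\le1/K$. By \eqref{cubic} and \eqref{p1} with $\tau=1/K$, the first two terms in \eqref{ueq} contribute $O(e_K\norm u_X)$. Splitting $r$ at frequency $K/8$ gives $\norm{P_K(ru')}\lesssim K\norm r_{H^2}e_K$, so $ru'$ contributes $O(\delta e_K)$. The remainder contributes at most $K^{-1/2}\norm R_{L^2_{x,t}}$. By Lemma \ref{rem}, the squares of all these terms sum to $O((\norm u_X+\delta)^2\norm u_X^2)$.

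For the other part of $d_K$, insert \eqref{ueq} into
\[
\frac d{dt}\norm{u_K}^2=2\int P_K^2u\,\cL u\,dx .
\]
After integrating in time and summing in $K$, the remainder gives $O(\norm u_X\norm R_{L^2_{x,t}})$. The term $ru'$ leads to the symbol $\xi_1\eta_K^2(\xi_2)+\xi_2\eta_K^2(\xi_1)$. It is $O(|\xi_1+\xi_2|)$, and at each point it is nonzero for only boundedly many $K$. So this term gives $O(\sup_t\norm{\xi\widehat r\,}_{L^1}\norm u_X^2)=O(\delta\norm u_X^2)$.

The remaining terms are bounded multiples of $\Lambda_3$ and $\Lambda_4$ with symbols
\[
\sum_{k=1}^3\xi_k\eta_K^2(\xi_k),\qquad\big[(1+b_1(\xi_1,\xi_2))\,\xi_3\,\eta_K^2(\xi_4)\big]_{sym}.
\]
The first is $O(\min|\xi_k|)$, because $\xi\eta_K^2(\xi)$ is odd and uniformly Lipschitz. The second is symmetric and odd, and satisfies the hypotheses of Lemma \ref{res}\,(ii) with $A\lesssim1$. Thus both are $O(1+|\Pi_n|/\jb\mu)$. Each dyadic block $(K_1,\dots,K_n)$ meets the supports of these symbols for only boundedly many $K$. Lemma \ref{osc} therefore bounds their total by $O(\norm u_X^3)$, and \eqref{boot} follows.
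\end{proof}

\begin{proposition}[weak limits]\label{weak}
Let $N=1$ and $|a|\le\delta$. Let $q_n$ be smooth solutions with $\norm{J^{-1}q_n(0)}\le\delta$, and let $u_n=\Phi^{-1}(q_n)$. Then $\partial_tu_n$ is bounded in $L^2([0,1];H^{-3})$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\in[0,1]$, where $u$ is weakly continuous, and $q_n\to q=\Phi(u)$ in distributions. The limit $q$ is in $L^2_{loc}(\R\times[0,1])$ and solves \eqref{Ben} on $\R\times(0,1)$.
\end{proposition}

\begin{proof}
Proposition \ref{local} bounds $u_n$ in $X$, and hence in $L^6_{x,t}$ by \eqref{p2}. This gives the bound for $\partial_tu_n$. The Arzel\`a--Ascoli theorem then gives the weak convergence.

Omit the index $n$ for a moment, and put $V=B_1(u,u)$. Then \eqref{ueq} reads
\begin{equation}\label{ueq1}
\cL u=(6u^2+2u^3)'+F,\qquad F=6Vu'+R .
\end{equation}
Here $V$ is bounded in $L^\infty_{x,t}$, and $V'$ and $R$ are bounded in $L^2_{x,t}$. For a smooth weight $\phi(x)$, integration by parts gives
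\begin{equation}\label{kato}
\begin{split}
\frac d{dt}\int\phi u^2+3\int\phi'(u')^2={}&\int\big(\phi'''u^2-\phi'(8u^3+3u^4)+2\phi uF\big)\\
&-2a\int\phi'u\,\cH u'-a\int u'[\phi,\cH]u' .
\end{split}
\end{equation}
The Fourier kernel of $[\phi,\cH]$ is supported where $\xi\eta<0$, and there $|\xi|+|\eta|=|\xi-\eta|$. So if $\phi'\in C_c^\infty$, the operators $[\phi,\cH]\partial_x$ and $\partial_x[\phi,\cH]\partial_x$ are Hilbert--Schmidt on $L^2$. In particular, $\norm{\theta\cH u'}\le\norm{\theta u'}+C_\theta\norm u$ for $\theta\in C_c^\infty$.

Take $\phi'=\theta^2$ in \eqref{kato}, and write $2\int\phi uVu'=-\int(\phi V)'u^2$. After integration in time, the right side is at most $C_\theta+\norm{\theta u'}_{L^2_{x,t}}^2$. Consequently $u_n'$, $\cH u_n'$ and $F_n$ are bounded in $L^2_{loc}(\R\times[0,1])$. By the Aubin--Lions lemma and the $L^6$ bound, $u_n\to u$ in $L^4_{loc}$. We may also assume $F_n\rightharpoonup F$ in $L^2_{loc}$, so that $u$ solves the first equation in \eqref{ueq1} with this $F$.

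For a test function $\varphi$, the kernel $\widehat\varphi(\xi_1+\xi_2)b_1(\xi_1,\xi_2)$ lies in $L^2(\R^2)$. Hence $V_n(t)\rightharpoonup B_1(u(t),u(t))$ for every $t$. Since $|\widehat{V_n}|\lesssim\jb\xi^{-1}$, the functions $V_n(t)$ are bounded in $H^{1/4}$, and the convergence is strong in $L^2_{loc}$. Thus $q_n=u_n'+Z_n$, where $u_n'\rightharpoonup u'$ and $Z_n\to2u+B(u,u)$ in $L^2_{loc}$. This identifies the limit $q=\Phi(u)$.

To pass to the limit in $(q_n^2)'$, it remains to show that
\begin{equation}\label{defect}
\iint\phi'(u_n')^2\to\iint\phi'(u')^2\qquad\text{for }\phi\in C_c^\infty(\R\times(0,1)).
\end{equation}
The limit satisfies $u\in L^6$, $u',\cH u'\in L^2_{loc}$ and $\cL u\in L^{6/5}_{loc}$. So mollification in $x$ shows that $u$, like $u_n$, satisfies the time-integrated form of \eqref{kato} with the weight $\phi(x,t)$ and the extra term $\iint\phi_tu^2$. In the identity for $u_n$, every term other than the one in \eqref{defect} converges to its counterpart. For the commutator this follows from compactness, and for the other terms from the strong convergence of $u_n$. Therefore \eqref{defect} holds.
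\end{proof}

We can now prove the three parts of Theorem \ref{thmA}. Throughout, $N=1$, so that $\norm{J^{-1}f}\sim\norm f_{H^{-1}}$.

(i) Choose $\lambda$ in \eqref{scale} so small that $\lambda|a|\le\delta$ and $\norm{r_\lambda(t)}_{H^2}\le\delta$ for $|t|\le\lambda^{-3}T+1$. By Proposition \ref{local}, the $H^{-1}$ norm of $q_\lambda-r_\lambda$ grows by at most an absolute factor over each unit interval, as long as it is small. The same holds backward in time. Only finitely many intervals are needed, so (i) follows by taking $\rho$ small.

(ii) For $q_0\in H^{-1}$, let $\omega_T(q_0)$ be the limit as $\varepsilon\to0$ of the diameter in $C([-T,T];H^{-1})$ of
\[
\{S(\cdot)f:\ f\in H^\infty,\ \norm{f-q_0}_{H^{-1}}<\varepsilon\}.
\]
A datum is regular exactly when $\omega_T(q_0)=0$ for all $T$, and $S$ is continuous on the set of regular data. Let $\cG$ consist of those regular $q_0$ for which every $S(t)q_0$ is regular. Passing to the limit in the group law for smooth data gives $S(t')S(t)q_0=S(t'+t)q_0$ on $\cG$. In particular $\cG$ is invariant.

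Given a smooth solution $r$ and an integer $k\ge1$, take $\rho,L$ from (i) with $T=2k$, and put $\varepsilon=\min(\rho,1/k)$. Let $O_k(r)$ be the open ball in $H^{-1}$ with center $r(0)$ and radius $\varepsilon/(4L^2)$. The set
\[
\cG_0=\bigcap_k\bigcup_rO_k(r)
\]
is a $G_\delta$ which contains $H^\infty$. If $q_0\in O_k(r)$, then (i) gives $\omega_k(q_0)\le1/k$. So every $q_0\in\cG_0$ is regular. Moreover, for $|t_0|\le k$, the point $S(t_0)q_0$ is within $\varepsilon/(4L)$ of $r(t_0)$. A second use of (i) gives $\omega_k(S(t_0)q_0)\le1/k$. Hence $\cG_0\subset\cG$, and (ii) is proved.

(iii) After scaling we may assume that $T\ge1$, $|a|\le\delta$ and $\norm{J^{-1}r(t)}\ll\delta$ on $[0,1]$. Fix a small nonzero $\psi\in C_c^\infty(\R)$. Put $\psi_n=\psi\cos nx$ and
\[
\bar u=\Phi^{-1}\big(r(0)-\psi^2/2\big),\qquad q_n(0)=\Phi(\bar u+\psi_n).
\]
Then
\[
q_n(0)-r(0)=J\psi_n+2B(\bar u,\psi_n)+B_1(\psi_n,\psi_n)+\tfrac12\psi^2\cos2nx .
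\]
The first term tends to zero in $H^s$ for $s<-1$. The Fourier transforms of the others are uniformly bounded and tend to zero pointwise, so these terms tend to zero in $H^{-1}$.

Let $u$ be a limit given by Proposition \ref{weak}; it satisfies $u(0)=\bar u$. If $q_n\to r$ in distributions, then $u(t)=\Phi^{-1}(r(t))$ for almost every $t\in[0,1]$. Weak continuity at $t=0$ then gives $\bar u=\Phi^{-1}(r(0))$, that is, $\psi=0$. This contradiction completes the proof. \qed

\section{Modified Energies for Global Bounds}

Iterating Proposition \ref{local} loses a constant factor at each step, so it cannot give global bounds for large data. We will take $N$ large and correct $\norm u^2$ until its increment over a unit interval is $O(|a|N^{-4})$. This is exactly the rate which the scaling in Section 5 requires. In this section $r=0$ and $|a|\le\min(\delta,1/N)$.

Define
\begin{gather*}
h(\xi)=-\frac{a|\xi|}{4N^2}\big(1-\chi(|\xi|/N)\big),\\
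\sigma_3=\frac{4a}{9N^2}\,\frac{1-\chi(\mu/N)}\mu\sum_{k=1}^3j(-\xi_k)+\frac4{3\Pi_3}\sum_{k=1}^3\xi_kh(\xi_k).
\end{gather*}
Since $\sigma_3(-\xi)=\overline{\sigma_3(\xi)}$, the modified energy
\[
E(u)=\norm u^2+\int u\,h(D)u\,dx+\Lambda_3(\sigma_3)
\]
is real. The role of $h$ is to cancel the leading part of $\sigma_3$ at low frequencies.

\begin{lemma}[$\sigma_3$ estimate]\label{sig}
The symbol $\sigma_3$ extends continuously to $\Gamma_3$. Off the lines $\xi_k=0$ it is smooth, and for $l=0,1,2$,
\[
|\nabla^l\sigma_3|\lesssim\begin{cases}|a|N^{-4}\mu^{1-l},&\mu\le N,\\ |a|N^{-1-l}\mu^{-2},&\mu\ge N.\end{cases}
\]
In particular, if $\delta$ is small enough, $\frac12\norm u^2\le E(u)\le2\norm u^2$ for $\norm u\le1$.
\end{lemma}

\begin{proof}
Note that $\mu$ is linear on each sector bounded by the lines $\xi_k=0$. Let $\mu\le N$. By Lemma \ref{res}\,(i), the second term of $\sigma_3$ equals $-2a/(3N^2\mu)$. Also
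\[
j(-\xi)=\frac12+\frac{i\xi}{4N}-\frac{\xi^2}{4N^2}\,j(-\xi).
\]
Since $\sum\xi_k=0$, we obtain
\[
\sigma_3=-\frac a{9N^4\mu}\sum_k\xi_k^2\,j(-\xi_k),
\]
which satisfies the stated bounds.

Let $\mu\ge N$. The first term of $\sigma_3$ vanishes for $\mu\ge2N$, and is acceptable otherwise. For the second, suppose that $|\xi_3|$ is the smallest modulus, so that $|\xi_1|,|\xi_2|\ge\mu/2$. With the odd function $g(\xi)=\xi h(\xi)$,
\[
\frac1{\Pi_3}\sum_kg(\xi_k)=\frac1{\xi_1\xi_2}\Big(h(\xi_3)-\int_0^1g'(\xi_1+\theta\xi_3)\,d\theta\Big).
\]
The bracket is continuous, and off $\xi_3=0$ its derivatives of order $l$ are $O(|a|N^{-1-l})$. This proves the bounds.

Finally, $|h|\lesssim|a|/N$ and $|\sigma_3|\lesssim|a|N^{-1}(N^2+\xi_3^2)^{-1}$. Cauchy--Schwarz gives $|\Lambda_3(\sigma_3)|\lesssim|a|\norm u^3$, and the last assertion follows.
\end{proof}

\begin{lemma}[derivative of the energy]\label{ode}
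If $u=\Phi^{-1}(q)$ for a smooth solution $q$, then
\begin{equation}\label{dE}
\frac d{dt}E(u)=\Lambda_3(m_3)+\Lambda_4(m_4)+\mathcal E,
\end{equation}
where the symmetric symbols $m_3,m_4$ and the term $\mathcal E$ are given by
\begin{align*}
\Lambda_3(m_3)={}&\Lambda_3(2ia\sigma_3\Pi_3/\mu)+2\int R_2\,h(D)u,\\
\Lambda_4(m_4)={}&-6N^{-2}\int u^2B_1(u,u)'+2\int uR_3\\
&+4N^{-2}\int(u^3)'\,h(D)u+18\Lambda_3(\sigma_3;u,u,(u^2)'),\\
\mathcal E={}&2\int uR_4+2\int\big(6N^{-2}B_1(u,u)u'+R_3+R_4\big)\,h(D)u\\
&+3\Lambda_3\big(\sigma_3;u,u,6N^{-2}B(u,u)u'+R\big).
\end{align*}
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}E(u)=2\int(u+h(D)u)\,\cL u+\Lambda_3(i\Omega_3\sigma_3)+3\Lambda_3(\sigma_3;u,u,\cL u).
\]
Insert \eqref{ueq} and $\Omega_3=3\Pi_3+2a\Pi_3/\mu$, and use $\int u(u^2)'=\int u^3u'=0$. The terms not listed in \eqref{dE} are
\[
2\int uR_2,\qquad12\int(u^2)'\,h(D)u,\qquad\Lambda_3(3i\Pi_3\sigma_3).
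\]
The symmetric symbols of the first two are
\[
-\frac{4ia}{3N^2}\,\frac{1-\chi(\mu/N)}\mu\,\Pi_3\sum_kj(-\xi_k)\qquad\text{and}\qquad-4i\sum_k\xi_kh(\xi_k).
\]
Their sum is $-3i\Pi_3\sigma_3$, so the three terms cancel.
\end{proof}

\begin{lemma}[$m_3$ and $m_4$ estimates]\label{m34}
For $n=3,4$,
\[
|m_n|\lesssim|a|N^{-4}\big(1+|\Pi_n|/\jb\mu\big).
\]
\end{lemma}

\begin{proof}
We have $|\sigma_3|\lesssim|a|N^{-3}$, $|h|\lesssim|a|/N$ and $|b_2|\lesssim|a||\Pi_3|/\mu$. Therefore $|m_3|\lesssim a^2N^{-3}|\Pi_3|/\mu$, which suffices because $|a|\le1/N$.

For $n=4$, let $m_4^0$ be the part of $m_4$ which is linear in $a$. It is obtained by replacing $b_1$ with $-2a\chi(\mu/N)/(3\mu)$, and $B(u,R_2)$ with $uR_2$. Each replacement changes the symbol by $O(a^2N^{-3})$. So it is enough to check that $m_4^0$ satisfies the hypotheses of Lemma \ref{res}\,(ii) with $A\lesssim|a|N^{-4}$.

\emph{Derivative bounds.} The terms of $m_4^0$ are continuous, and smooth off the planes in that lemma. The terms arising from $b_1$ are supported where $\mu\gtrsim N$, and their derivatives of order $l$ are $O(|a|N^{-2-l})$. The other terms are, up to constants and permutations,
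\begin{gather*}
N^{-4}j(-\xi_4)\,j(\xi_1+\xi_2)\,b_2(\xi_1,\xi_2),\qquad N^{-2}\xi_4h(\xi_4),\\
(\xi_3+\xi_4)\,\sigma_3(\xi_1,\xi_2,\xi_3+\xi_4).
\end{gather*}
By inspection and Lemma \ref{sig}, each has gradient $O(|a|N^{-4}\mu)$ and second derivatives $O(|a|N^{-4})$.

\emph{Vanishing where $\Pi_4=0$.} We compute the same derivative in the variable $q$, in which the equation is reversible. Keep $N$ fixed and expand
\[
E(\Phi^{-1}(q))=\int q\,w_2(D)q+\Lambda_3(w_3;q,q,q)+\Lambda_4(w_4;q,q,q,q)+\cdots .
\]
Here $w_2=|j|^2(1+h)$ is even. The symmetric symbols $w_3,w_4$ are continuous in $\xi$ and analytic in $a$, because the Taylor coefficients of $\Phi^{-1}$ are finite compositions of $J^{-1}$ and $B$. By \eqref{Ben}, the cubic and quartic parts of the time derivative have the symbols
\[
i\Omega_3w_3-2i\sum_k\xi_kw_2(\xi_k),\qquad i\Omega_4w_4+9i\big[(\xi_3+\xi_4)\,w_3(\xi_1,\xi_2,\xi_3+\xi_4)\big]_{sym}.
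\]
On the other hand, \eqref{dE} holds for every small smooth $q$, and $u=J^{-1}q+O(q^2)$. The symbol $m_3$ is $O(a^2)$, and each term of $\mathcal E$ either is $O(a^2)$ or has degree at least five in $u$. Comparing coefficients, we find that the first symbol above is $O(a^2)$ and the second is $m_4^0\prod_kj(\xi_k)+O(a^2)$.

Both $\Omega_3$ and $\sum\xi_kw_2(\xi_k)$ are odd. So the first relation shows that the coefficients of $a^0$ and $a^1$ in $w_3$ are even where $\Pi_3\neq0$, and hence everywhere by continuity. The corresponding coefficients of the bracket in the second symbol are then symmetric and odd, and so is $\Omega_4$. By Lemma \ref{res}\,(iii), $m_4^0=O(a^2)$ at every point where $\Pi_4=0$. Since $m_4^0$ is linear in $a$, it vanishes there.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We begin by combining the estimates of the last two sections.

\begin{proposition}[almost conservation]\label{almost}
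Let $N\ge1$ and $|a|\le\min(\delta,1/N)$. If $q$ is a smooth solution with $\norm{J^{-1}q(0)}\le\delta$, and $u=\Phi^{-1}(q)$, then
\[
|E(u(t))-E(u(0))|\lesssim|a|N^{-4}\norm{u(0)}^3\qquad\text{for }0\le t\le1 .
\]
\end{proposition}

\begin{proof}
Proposition \ref{local} gives $\norm u_X\lesssim\norm{u(0)}\ll1$. Integrate \eqref{dE}. Lemmas \ref{m34} and \ref{osc} bound the contributions of $m_3$ and $m_4$ by $O(|a|N^{-4}\norm u_X^3)$.

We turn to $\mathcal E$, omitting the powers of $\norm u_X$, which are at least three. Its first term is covered by Lemma \ref{rem}. The same lemma and $|h|\lesssim|a|/N$ bound the contribution of $(R_3+R_4)\,h(D)u$ by $O(a^2N^{-3})$. The form $N^{-2}\int B_1(u,u)u'\,h(D)u$ has a symbol of size $O(a^2N^{-3})$, since $|\xi_3|\le|\xi_1+\xi_2|+2N$ on its support. So Lemma \ref{osc} applies to it.

Finally, Lemma \ref{sig} gives $|\sigma_3|\lesssim|a|N^{-3}$ and $\jb{\xi_3}|\sigma_3|\lesssim|a|N^{-2}$. Put the first two factors of the last term of $\mathcal E$ together in $L^2_{x,t}$ by \eqref{p2}. By \eqref{cubic} and Lemma \ref{rem}, this term contributes $O(|a|N^{-4}+a^2N^{-3})$. As $|a|\le1/N$, the proof is complete.
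\end{proof}

We now return to an arbitrary $a\neq0$. For $\kappa>0$, put
\[
\norm f_{s,\kappa}^2=\int(\kappa^2+\xi^2)^s|\widehat f(\xi)|^2\,d\xi .
\]

\begin{proposition}[long-time bound]\label{long}
There are absolute constants $c,C>0$ with the following property. If
\[
|a|^{3/2}\kappa^{-1/2}\le\varepsilon\le c\kappa
\]
and $q$ is a smooth solution with $\norm{q(0)}_{-1,\kappa}^2\le\varepsilon$, then
\[
\norm{q(t)}_{-1,\kappa}^2\le C\varepsilon\qquad\text{for }|t|\le\frac c{|a|\varepsilon^2}.
\]
\end{proposition}

\begin{proof}
Fix an absolute constant $\delta_1\ll\delta$. Define $\lambda$ and $N$ by
\[
\lambda^3\kappa^2\varepsilon=\delta_1^2,\qquad N=\lambda\kappa .
\]
Then $N^3=\delta_1^2\kappa/\varepsilon$, so $N\ge1/\delta$ if $c$ is small. Also $(\lambda|a|N)^3=\delta_1^4|a|^3/(\kappa\varepsilon^2)\le1$. Thus the parameter $\lambda a$ in the equation for $q_\lambda$ satisfies $\lambda|a|\le1/N\le\delta$. A change of variables gives
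\begin{equation}\label{norms}
\norm{J^{-1}q_\lambda(t)}^2\sim\lambda^3\kappa^2\norm{q(\lambda^3t)}_{-1,\kappa}^2 .
\end{equation}
Hence $u=\Phi^{-1}(q_\lambda)$ has $E(u(0))\le C_0\delta_1^2$ for an absolute constant $C_0$.

As long as $E\le2C_0\delta_1^2$ at an integer time, Proposition \ref{almost} applies on the next unit interval, and $E$ changes there by $O(\lambda|a|N^{-4}\delta_1^3)$. If $\delta_1$ is small enough, induction shows that $E\le2C_0\delta_1^2$ up to time $N^4/(\lambda|a|)$. In the original variables this time is
\[
\frac{\lambda^3N^4}{\lambda|a|}=\frac{\lambda^6\kappa^4}{|a|}=\frac{\delta_1^4}{|a|\varepsilon^2}.
\]
Lemma \ref{sig} and \eqref{norms} now give the assertion for positive times. Negative times follow by reversibility.
\end{proof}

It remains to deduce the three parts of Theorem \ref{thmB}.

(i) For $q_0\in\mathcal Q$, put $\varepsilon(\kappa)=\norm{q_0}_{-1,\kappa}^2+|a|^{3/2}\kappa^{-1/2}$. By precompactness, $\varepsilon(\kappa)\to0$ uniformly on $\mathcal Q$ as $\kappa\to\infty$. So there is $\kappa_*=\kappa_*(a,T,\mathcal Q)\ge1$ such that Proposition \ref{long} covers $[-T,T]$ for every $\kappa\ge\kappa_*$. It follows that
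\begin{equation}\label{tail}
\sup_{|t|\le T}\norm{S(t)q_0}_{s,\kappa}^2\lesssim\norm{q_0}_{s,\kappa}^2+|a|^{3/2}\kappa^{2s+3/2}\qquad\text{for }\kappa\ge\kappa_* .
\end{equation}
For $s=-1$ this is the proposition itself. For $-1<s<-3/4$ it follows by integration, with a constant depending on $s$, because
\[
\norm f_{s,\kappa}^2\sim\int_\kappa^\infty k^{2s+1}\norm f_{-1,k}^2\,dk .
\]

We have $\norm f_{H^s}\le\kappa^{|s|}\norm f_{s,\kappa}$, which gives boundedness. The $H^s$ norm of the part of $f$ at frequencies above $\kappa$ is $O(\norm f_{s,\kappa})$, and the right side of \eqref{tail} tends to zero uniformly on $\mathcal Q$. This gives the assertion on high frequencies.

If $s>-1$, then $\varepsilon(\kappa)\lesssim\kappa^{-2-2s}$ for $\kappa\ge1$, with a constant depending only on $a$ and $\norm{q_0}_{H^s}$. We may then take $\kappa_*\sim(1+T)^{1/(4+4s)}$, and the growth bound follows.

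(ii) Take smooth data converging to $q_0$ in $H^s$, and let $q_n$ be their solutions. Fix $T$. By (i), the $q_n$ are bounded in $H^{-1}$ on $[-T,T]$. After a scaling which does not depend on $n$, Proposition \ref{weak} therefore applies on every unit subinterval of the rescaled time interval.

There $u_n=J^{-1}q_n-J^{-1}B(u_n,u_n)$. The last term is bounded in $H^{1/4}$, since its Fourier transform is $O(\jb\xi^{-1})$. By (i), the high frequencies of $u_n(t)$ are thus uniformly small in $L^2$. Together with the bound on $\partial_tu_n$, this makes the $u_n$ equicontinuous in time with values in $L^2$. Hence the $q_n=\Phi(u_n)$ are equicontinuous with values in $H^{-1}$, and by (i) again, with values in $H^s$.

A diagonal argument now gives a subsequence such that $q_n(t)\rightharpoonup q(t)$ in $H^s$ for every $t\in\R$. By equicontinuity, $q\in C(\R;H^s)$, and clearly $q(0)=q_0$. Proposition \ref{weak}, applied on overlapping intervals, shows that $q\in L^2_{loc}(\R^2)$ and that $q$ solves \eqref{Ben}. If $q_0$ is regular, then $q(t)=S(t)q_0$ by definition.

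(iii) The set $\cG_0\cap H^s$ is a $G_\delta$ in $H^s$ which contains $H^\infty$, so $\cG\cap H^s$ is residual. It is invariant by (ii). Suppose that $f_n\to f$ in $H^s$, with all these functions in $\cG$. Their smooth frequency truncations form a precompact subset of $H^s$. So \eqref{tail} passes to the limit, and holds for all $f_n$ and for $f$ with the same $\kappa_*$. Theorem \ref{thmA}\,(ii) gives $S(\cdot)f_n\to S(\cdot)f$ in $C([-T,T];H^{-1})$. The uniform smallness of the high frequencies upgrades this to convergence in $C([-T,T];H^s)$. \qed

\end{document}
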